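\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\FF}{FF}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}[1]{$\mathbf{#1 + #1}$}
\newcommand{\DEF}{\sl}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A Short Proof for First-Fit on Posets]{A Short Proof of the Bound for First-Fit on Posets\\ Without Two Long Incomparable Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dujmovi\'c, Joret, and Wood ({\it SIAM J. Discrete Math.}, 26(3):1068--1075, 2012) proved that First-Fit uses at most $8(2k-3)w$ chains on a poset of width $w$ that has no two incomparable chains of size $k\geq 2$. We give a short proof from first principles, with $7$ in place of $8$. A single formula defines a path decomposition of the incomparability graph, and a counting argument on its bags gives the bound. Neither Dilworth's theorem nor any result on interval graphs is assumed.
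\end{abstract}

\maketitle

\section{Introduction}

A poset of width $w$ can be split into $w$ chains, by Dilworth's theorem~\cite{D50}. More may be needed if the elements arrive one by one and each has to be placed in a chain immediately and for good. The simplest rule for this on-line task is First-Fit, which numbers the chains and adds each element to the lowest-numbered chain that can take it.

Width alone does not control First-Fit, even when $w=2$~\cite{K86}. On interval orders, however, it uses $O(w)$ chains, as Kierstead~\cite{K88} discovered. Pemmaraju, Raman and Varadarajan (see~\cite{PRV}) introduced the column construction method and obtained $10w$, which Brightwell, Kierstead and Trotter (unpublished) and Narayanaswamy and Subhash Babu~\cite{NS} sharpened to $8w$. Recently Faghfoor Maghrebi~\cite{FM} reached $1+(3+2\sqrt2)(w-1)$. The coefficient of $w$ cannot be less than $5$~\cite{KST}.

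Let {\kk{k}} be the poset formed by two disjoint chains of size $k$ with no comparabilities between them. Excluding {\kk{2}} characterizes interval orders~\cite{F70}, so the posets without {\kk{k}} form a wider class for each $k\geq3$. For these posets, the bounds $3kw^2$ of Bosek, Krawczyk and Szczypka~\cite{BKS} and $8(k-1)^2w$ of Joret and Milans~\cite{JM} were followed by the bound $8(2k-3)w$ of Dujmovi\'c, Joret and Wood~\cite[Theorem~3.6]{DJW}, who also showed that the order $kw$ is correct.

The proof in~\cite{DJW} has three parts. The first bounds the pathwidth of the incomparability graph by sliding a window along each chain of a Dilworth partition; to see that some window can always advance, one proves that an auxiliary digraph is acyclic. The second builds a homomorphism to an interval graph that preserves a given First-Fit coloring. The third is the bound for interval graphs, which is quoted. (Quoting~\cite{FM} here lowers the constant $8$ to $3+2\sqrt2$ and leaves the other two parts as they are.)

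The purpose of this paper is to give a short and self-contained proof that, for $k\geq2$, First-Fit uses at most $7(2k-3)w$ chains on any poset of width $w$ without {\kk{k}}. The contribution is the proof, not the constant.

There are two steps. In the first we write down a path decomposition explicitly, by counting for each element $y$ the elements at which a chain of size $k$ ending at $y$ can start. This replaces the Dilworth partition, the sliding windows and the digraph. For $k=2$ it amounts to the familiar proof of Fishburn's theorem by nested down-sets. The route through pathwidth, and the splitting of a chain of size $2k-2$ at its $k$-th element, are taken from~\cite{DJW}. Sets of bounded height were used earlier in~\cite[Lemma~3.1]{JM}, where they need not form a path decomposition.

In the second step we run a column construction on the bags themselves, so that no homomorphism is needed. The shrinking list of bags and the reason it stays non-empty come from~\cite[Lemma~4.2]{PRV}, and were adapted to posets in~\cite{JM}. Giving each column a balance, discarding those that cannot pay, and comparing a richest survivor with its neighbors are ideas that appear in~\cite{FM}; that paper attributes an earlier version with a uniform charge to a note by kou1353. Our simplification is an additive payment rule. With it, the three types of columns, the position-dependent charges and the case analysis of~\cite{FM} give way to two linear inequalities.

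\section{Definitions}

All posets and graphs are finite and non-empty. The {\DEF width} of a poset $P$ is the largest size of an {\DEF antichain}, that is, of a set in which no two elements are comparable. We say that $P$ is {\DEF without} {\kk{k}} if no induced subposet of $P$ is isomorphic to {\kk{k}}. The {\DEF incomparability graph} of $P$ has the elements of $P$ as vertices and the incomparable pairs as edges.

A {\DEF First-Fit coloring} of a graph $G$ is a proper coloring with colors $1,2,\dots$ in which, whenever $i<j$, each vertex of color $j$ is adjacent to a vertex of color $i$. We write $\FF(G)$ for the largest number of colors in such a coloring. If First-Fit puts an element of $P$ in chain $j$, then each earlier chain holds an element incomparable to it. So the chain numbers form a First-Fit coloring of the incomparability graph of $P$.

A {\DEF path decomposition} of $G$ is a sequence of subsets of $V(G)$, the {\DEF bags}, with two properties: the bags containing any given vertex form a non-empty run of consecutive terms, and any two adjacent vertices share a bag. Bags may be empty, and bags in different positions are regarded as different. The {\DEF pathwidth} $\pw(G)$ is the least $p$ for which $G$ has a path decomposition with all bags of size at most $p+1$.

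\section{Proofs}

\subsection{Path decompositions of posets without {\kk{k}}}

\begin{theorem}
\label{thm:bags}
Let $k\geq2$ and let $P$ be a poset without {\kk{k}}. Then the incomparability graph of $P$ has a path decomposition in which no bag contains a chain of size $2k-2$.
\end{theorem}

\begin{proof}
For $y\in P$, let $D(y)$ be the set of all $u$ for which $P$ has a chain $u=u_1<\dots<u_k=y$. Write $x\sim y$ if $x$ and $y$ are equal or incomparable. For $t=0,1,\dots,|P|$, let
\[
B_t:=\{x\in P : |D(x)|\leq t\leq |D(y)| \text{ for some } y\sim x\}.
\]
An element $x$ lies in $B_t$ exactly when $|D(x)|\leq t\leq\max_{y\sim x}|D(y)|$, and this range is non-empty since $x\sim x$. Two incomparable elements $x,y$ both lie in $B_t$ for $t=\max\{|D(x)|,|D(y)|\}$. So we have a path decomposition.

Suppose that $B_t$ contains a chain $x_1<\dots<x_{2k-2}=z$. Then there is $y\sim x_1$ with $|D(z)|\leq t\leq|D(y)|$. Note that
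\begin{equation}
\label{eq:down}
u<x_k \quad\text{implies}\quad u\in D(z),
\end{equation}
because the chain $u<x_k<\dots<x_{2k-2}$ has size $k$. In particular $x_1\in D(z)$, whereas $x_1\notin D(y)$ since $x_1\sim y$. As $|D(z)|\leq|D(y)|$, some element $u$ lies in $D(y)$ but not in $D(z)$. Take a chain $u=u_1<\dots<u_k=y$.

By~\eqref{eq:down} we have $u\nless x_k$. Since $u<y$, this rules out $y=x_1$, so $y$ and $x_1$ are incomparable. Now let $i,j\leq k$. We cannot have $x_i\leq u_j$, which would give $x_1\leq y$. Nor can we have $u_j<x_i$, which would give $u<x_k$. Thus $x_1,\dots,x_k$ and $u_1,\dots,u_k$ induce {\kk{k}}, a contradiction.
\end{proof}

\begin{corollary}[{\cite[Corollary~3.3]{DJW}}]
\label{cor:pathwidth}
Let $k\geq2$. If $G$ is the incomparability graph of a poset of width $w$ without {\kk{k}}, then $\pw(G)+1\leq(2k-3)w$.
\end{corollary}

\begin{proof}
Take a bag from Theorem~\ref{thm:bags} and repeatedly remove all its minimal elements. This splits the bag into at most $2k-3$ antichains, each of size at most $w$.
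\end{proof}

\subsection{Proof of the First-Fit bound}

\begin{theorem}
\label{thm:coins}
Every graph $G$ satisfies $\FF(G)\leq7(\pw(G)+1)$.
\end{theorem}

\begin{proof}
Fix a First-Fit coloring of $G$ with $m$ colors and a path decomposition of $G$. It suffices to find a bag of size at least $m/7$.

Write the bags in a list, in their given order, each with a balance of $0$ coins. The {\DEF neighbors} of a bag are the bags immediately to its left and right in the current list. For $i=1,\dots,m$, call a listed bag {\DEF active} in round $i$ if it contains a vertex of color $i$, and carry out round $i$ as follows.
\begin{itemize}
\item[(a)] Each listed bag receives $3$ coins if it is active, receives $1$ coin for each active neighbor, and pays $1$ coin.
\item[(b)] All bags whose balance is now negative are removed from the list.
\end{itemize}

We claim that after $i$ rounds, every vertex $v$ of color at least $i$ lies in a listed bag. This is clear for $i=0$. For $i\geq1$, choose a vertex $u$ of color $i$ that is equal or adjacent to $v$. By induction, each of $u,v$ lies in a listed bag when round $i$ begins. The bags containing $u$ or $v$ are consecutive in the path decomposition, so those that remain are consecutive in the list. Hence some listed bag containing $v$ either contains $u$ or has a neighbor that does. This bag receives a coin in round $i$ and so is not removed, which proves the claim.

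In particular, the final list is non-empty. Let $X$ be a bag in it with the largest balance, say $b\geq0$. Let $a$, $\ell$ and $r$ be the numbers of rounds in which, respectively, $X$, its current left neighbor and its current right neighbor were active. By symmetry assume that $r\leq\ell$. Then
\begin{equation}
\label{eq:own}
0\leq b=3a+\ell+r-m\leq 3a+2\ell-m.
\end{equation}

Now follow the balance $\lambda$ of whichever bag is the left neighbor of $X$, with $\lambda:=0$ when there is none. In step~(a), $\lambda$ changes by at least $-1$, plus $3$ if the left neighbor is active, plus $1$ if $X$ is active. (This also holds when there is no left neighbor, as the stated amount is then at most $0$.) Step~(b) can change $\lambda$ only from a negative value to a non-negative one. Since $\lambda$ starts at $0$ and ends at most $b$,
\begin{equation}
\label{eq:left}
3\ell+a-m\leq b.
\end{equation}
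Comparing~\eqref{eq:own} and~\eqref{eq:left} gives $\ell\leq2a$, and then~\eqref{eq:own} gives $m\leq3a+2\ell\leq7a$. As $X$ contains vertices of $a$ different colors, $|X|\geq m/7$.
\end{proof}

Applying Theorem~\ref{thm:coins} to the graph in Corollary~\ref{cor:pathwidth} completes the proof of the main result.

\begin{theorem}
\label{thm:main}
Let $k\geq2$ and let $P$ be a poset of width $w$ without {\kk{k}}. In whatever order the elements of $P$ arrive, First-Fit uses at most $7(2k-3)w$ chains.
\end{theorem}

\subsection{A remark on the constant}

Nothing above depends on this subsection. At the price of a little algebra, the constant $3+2\sqrt2$ of~\cite{FM} can replace $7$ in Theorems~\ref{thm:coins} and~\ref{thm:main}. We use the potential from that paper with a simpler charge.

Put $\rho:=\sqrt2-1$, so that $\rho+\rho^{-1}=2\sqrt2$. In step~(a), change the balance of each listed bag by $\rho^d-\rho$ instead, where $d$ is its distance in the list from a nearest active bag. Bags with $d\leq1$ lose nothing, so the claim in the proof of Theorem~\ref{thm:coins} holds by the same induction, which also shows that every round has an active bag. Define $X$ and $a$ as before, and let $\Phi$ be $2\sqrt2$ times the balance of $X$, minus the balances of its current neighbors. Then $\Phi$ starts at $0$, ends non-negative, and never increases in step~(b).

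If $X$ is active, then its neighbors lose nothing, so step~(a) raises $\Phi$ by at most $2\sqrt2(1-\rho)$. If $X$ has distance $d\geq1$, then one neighbor has distance $d-1$ and the other is missing or has distance at most $d+1$. So $\Phi$ changes by at most
\[
(\rho+\rho^{-1})(\rho^d-\rho)-(\rho^{d-1}-\rho)-(\rho^{d+1}-\rho)=-(1-\rho)^2.
\]
Summing over the rounds gives $(m-a)(1-\rho)\leq2\sqrt2\,a$, that is, $m\leq(3+2\sqrt2)a$.

\end{document}
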